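# A leave-one-out proof of parameter instability for $\ell_1$ minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparse signal in Gaussian noise can be estimated by constraining the $\ell_1$ norm, by penalizing it, or by minimizing it under a bound on the residual. Berk, Plan and Yilmaz found a regime of instability for each program. Their main theorem concerns the third: for very sparse signals in dimension $N$, its risk is at least $CN^q$ for some $q>0$, even if the parameter is tuned to the true signal. We give a short, elementary proof. Each coordinate of the solution is a soft threshold at a level determined by the other coordinates, so one integration by parts compares the risk with the fluctuation of a $\chi^2$ variable. The argument treats all parameter values at once. It gives the explicit bound $\sqrt N/(16\log N)$ for $N\ge 2304$, which is sharp up to logarithmic factors. We also include direct proofs for the other two programs.

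*Keywords:* parameter instability, proximal denoising, basis pursuit, soft thresholding, Stein's identity.

## 1. Introduction

Convex programs for sparse recovery come with a tuning parameter, and their guarantees usually assume that it has been chosen well. One would like to know what a poor choice costs, and whether a good choice exists at all. The simplest setting for these questions is proximal denoising, in which one observes
$$y=x_0+\eta z,\qquad z\sim\mathcal N(0,I_N),\quad \eta>0 .$$
The signal $x_0$ belongs to $\Sigma_s^N$, the set of vectors in $\mathbb R^N$ with at most $s$ nonzero entries. Three standard estimators are
$$\hat x(\tau):=\arg\min\{\|y-x\|_2:\|x\|_1\le\tau\},\tag{$\mathrm{LS}^*_\tau$}$$
$$x^\sharp(\lambda):=\arg\min\{\tfrac12\|y-x\|_2^2+\lambda\|x\|_1\},\tag{$\mathrm{QP}^*_\lambda$}$$
$$\tilde x(\sigma):=\arg\min\{\|x\|_1:\|y-x\|_2\le\sigma\}.\tag{$\mathrm{BP}^*_\sigma$}$$

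For a given $y$, the three programs trace the same path of solutions. Berk, Plan and Yilmaz [4] showed that they nonetheless behave very differently when the parameter is fixed before the noise is drawn. The first two attain the optimal order of risk when well tuned, and can lose it under a small error in the parameter. The third cannot be well tuned. Their maximin theorem [4, §6.4] gives universal constants $C>0$, $q\in(0,\frac12]$ and $N_0$ such that, for $s\ge1$ and $N\ge N_0$,
$$\sup_{x_0\in\Sigma_s^N}\ \inf_{\sigma>0}\ \eta^{-2}\,\mathbb E\|\tilde x(\sigma)-x_0\|_2^2\ \ge\ CN^q. \tag{1.1}$$

We prove (1.1) for every $q<\frac12$ by estimating a single random variable from both sides. Take $\eta=1$, write $h=\tilde x(\sigma)-x_0$, and set
$$W:=\sum_{i=1}^N\big(h_i^2+2|z_ih_i|\big). \tag{1.2}$$
Unless $\tilde x(\sigma)=0$, the residual $z-h$ has the deterministic length $\sigma$. Since $\|z\|_2^2$ fluctuates at scale $\sqrt N$, this forces $\mathbb EW\gtrsim\sqrt N$. In the other direction, integration by parts gives $\mathbb EW\le 4\log N\cdot\mathbb E\|h\|_2^2+s+11$.

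The complete proof of (1.1) consists of Sections 3 and 7.3, which can be read on their own.

## 2. Summary of results

We use the normalized risks of [4]:
$$\hat R(\tau;x_0,N,\eta):=\eta^{-2}\,\mathbb E\|\hat x(\tau)-x_0\|_2^2,$$
$$R^\sharp(\lambda;x_0,N,\eta):=\eta^{-2}\,\mathbb E\|x^\sharp(\eta\lambda)-x_0\|_2^2,$$
$$\tilde R(\sigma;x_0,N,\eta):=\eta^{-2}\,\mathbb E\|\tilde x(\sigma)-x_0\|_2^2 .$$
The benchmark is
$$R^*(s,N):=\sup_{x_0\in\Sigma_s^N}\hat R(\|x_0\|_1;x_0,N,\eta).$$
By scaling, it does not depend on $\eta$. For fixed $s$ it has order $s\log N$ (Proposition 4.2).

The three asymptotic theorems of [4, §2] are as follows. In each, $s\ge1$ is fixed.

**Theorem 2.1.** For $\tau>0$,
$$\lim_{N\to\infty}\ \max_{x_0\in\Sigma_s^N,\ \|x_0\|_1=1}\ \lim_{\eta\to0}\frac{\hat R(\tau;x_0,N,\eta)}{R^*(s,N)}=\begin{cases}1,&\tau=1,\\ \infty,&\tau\ne1.\end{cases}$$

**Theorem 2.2.** As $N\to\infty$, the ratio
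$$\sup_{x_0\in\Sigma_s^N}\frac{R^\sharp(\mu\sqrt{2\log N};x_0,N,\eta)}{R^*(s,N)}$$
tends to infinity if $0<\mu<1$, and is $O(\mu^2)$ if $\mu\ge1$.

**Theorem 2.3.**
$$\lim_{N\to\infty}\ \sup_{x_0\in\Sigma_s^N}\ \inf_{\sigma>0}\frac{\tilde R(\sigma;x_0,N,\eta)}{R^*(s,N)}=\infty .$$

Sections 4, 5 and 6 state the quantitative versions, and Section 7 proves them. Our contribution is the proof for $(\mathrm{BP}^*_\sigma)$ and the stronger bound it gives. The arguments for the other two programs are standard, and are included so that all three theorems are proved here. No result of [4] is used.

### 2.1 Related work

The proof of (1.1) in [4] divides the parameter range at $\sigma=\eta\sqrt N$. Above this value, it expands the active constraint and applies a descent cone inequality. Our lower bound on $W$ starts from the same expansion.

Most of the work in [4] concerns the lower range. A geometric lemma treats $x_0=0$ and $\sigma=\eta\sqrt N$. It rests on six supporting propositions, which use the Borell–TIS inequality and Bellec's upper and lower bounds for localized Gaussian widths [1]. A monotonicity lemma for projections then passes to smaller $\sigma$. Finally, a comparison between dimensions passes to nonzero signals, with an adjustment of constants left to the reader. The present proof needs none of these steps and does not divide the parameter range.

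The same authors later proved a minimax analogue for subgaussian measurement matrices [5], again using Gaussian widths and Borell–TIS; see also the thesis [3]. We do not treat that setting. Zhong and Shen [11] give non-asymptotic error bounds for constrained recovery with a mistuned parameter. We know of no earlier proof of (1.1) by a route different from that of [4].

It is known in other problems that $\chi^2$ fluctuations limit residual-based tuning. In particular, Blanchard, Hoffmann and Reiß [6] identify a barrier of order the square root of the dimension for early stopping of truncated SVD estimators. Replacing a data-dependent threshold by one computed from the other coordinates is a device familiar from false discovery rate control [2] and priority sampling [8]. The integration by parts is Stein's [10]. For $(\mathrm{LS}^*_\tau)$ we reprove a polyhedral case of a theorem of Oymak and Hassibi [9]. For $(\mathrm{QP}^*_\lambda)$ we use the classical soft-thresholding calculation of Donoho and Johnstone [7].

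### 2.2 Notation

The support of $x_0$ is $T$, and $v_T$ is the restriction of a vector $v$ to $T$. We write $B_1^N$ for the unit $\ell_1$ ball and $\mathrm P_K$ for Euclidean projection onto a closed convex set $K$. The variable $Z$ is standard normal, with density $\phi$. Logarithms are natural, and $c,C$ are positive universal constants.

Soft thresholding is the map $S_t(u):=\operatorname{sgn}(u)(|u|-t)_+$, applied to vectors coordinatewise. Recall that $S_t(y)$ is the unique minimizer of $\frac12\|y-x\|_2^2+t\|x\|_1$.

## 3. Main theoretical tools

### 3.1 A tool from convex analysis

The solution of $(\mathrm{BP}^*_\sigma)$ is a soft threshold of $y$ at a level that depends on $y$. However, once $|y_i|$ exceeds that level, its value no longer affects the residual.

**Lemma 3.1 (Leave-one-out threshold).** Let $y\in\mathbb R^N$ and $\sigma>0$. Then $(\mathrm{BP}^*_\sigma)$ has a unique solution $\tilde x$, and either $\tilde x=0$ or $\|y-\tilde x\|_2=\sigma$. Moreover, $\tilde x_i=S_{t_i}(y_i)$ for each $i$, where $t_i$ is the unique positive root of
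$$t^2+\sum_{j\ne i}\min\{y_j^2,t^2\}=\sigma^2. \tag{3.1}$$
In particular, $t_i$ is a function of $(y_j)_{j\ne i}$ alone.

*Proof.* The left side of (3.1) increases continuously and strictly from $0$ to $\infty$, so $t_i$ is well defined. Consider also the equation
$$\|y-S_t(y)\|_2^2=\sum_j\min\{y_j^2,t^2\}=\sigma^2. \tag{3.2}$$
If $\|y\|_2\le\sigma$, the unique solution of $(\mathrm{BP}^*_\sigma)$ is $0$. Otherwise (3.2) has a positive root, by continuity. For any positive root $t$, the vector $S_t(y)$ is the unique solution, since another feasible point with no larger $\ell_1$ norm would also minimize $\frac12\|y-x\|_2^2+t\|x\|_1$.

Equations (3.1) and (3.2) coincide for $t<|y_i|$. If $t_i<|y_i|$, then $t_i$ solves (3.2), so $\tilde x_i=S_{t_i}(y_i)$. If $t_i\ge|y_i|$, then (3.2) has no positive root below $|y_i|$, so $\tilde x_i=0=S_{t_i}(y_i)$. ∎

### 3.2 Tools from probability theory

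**Lemma 3.2.** Let $t\ge0$, $a\in\mathbb R$, $N\ge3$ and $z\sim\mathcal N(0,I_N)$. Then

(a) $\mathbb E\big[S_t(Z)^2+2ZS_t(Z)\big]=\mathbb E\big[Z^2S_t(Z)^2\big]$;

(b) $\mathbb E\big[Z^4\,\mathbf 1\{Z^2>4\log N\}\big]\le 11/N$;

(c) $\mathbb E\min\big\{\big|\|z\|_2^2-a\big|,\sqrt N\big\}\ge\frac12\sqrt N$.

*Proof.* (a) The function $f(u)=uS_t(u)^2$ is continuously differentiable, with $f'(u)=S_t(u)^2+2uS_t(u)$. Integration by parts gives $\mathbb Ef'(Z)=\mathbb E[Zf(Z)]$.

(b) Apply Cauchy–Schwarz, using $\mathbb EZ^8=105<11^2$ and the standard bound $\mathbb P(Z^2>u)\le e^{-u/2}$.

(c) Put $k=N/2-1$. The density of $\|z\|_2^2$ is $(u/2)^ke^{-u/2}/(2\Gamma(k+1))$, which is largest at $u=2k$. By Stirling's inequality $\Gamma(k+1)\ge\sqrt{2\pi k}\,(k/e)^k$, it is at most
$$\frac1{2\sqrt{\pi(N-2)}}\le\frac1{2\sqrt N}.$$
Hence $\mathbb P\big(\big|\|z\|_2^2-a\big|>u\big)\ge1-u/\sqrt N$. Integrate over $0\le u\le\sqrt N$. ∎

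## 4. $(\mathrm{LS}^*_\tau)$ parameter instability

As the noise vanishes, only the shape of the constraint set near $x_0$ matters. The limiting risk therefore depends on whether $x_0$ lies outside the set, on its boundary, or in its interior.

**Theorem 4.1.** If $x_0$ has exactly $s\ge1$ nonzero entries, then
$$\lim_{\eta\to0}\hat R(\tau;x_0,N,\eta)=\begin{cases}\infty,&\tau<\|x_0\|_1,\\ R^*(s,N),&\tau=\|x_0\|_1,\\ N,&\tau>\|x_0\|_1.\end{cases}$$

**Proposition 4.2 (Size of the benchmark).** For $s\ge1$ and $N\ge N_0(s)$,
$$c\,s\log N\le R^*(s,N)\le 8s(1+\log N).$$

Since $R^*(s,N)$ is nondecreasing in $s$ and $N/R^*(s,N)\to\infty$, Theorem 2.1 follows.

## 5. $(\mathrm{QP}^*_\lambda)$ parameter instability

Write $R^\sharp(\lambda;s,N):=\sup_{x_0\in\Sigma_s^N}R^\sharp(\lambda;x_0,N,\eta)$. Let $\lambda^*$ minimize this quantity, and put $\bar\lambda:=\sqrt{2\log N}$. A threshold that is too small by a fixed factor costs a power of $N$. One that is too large by a fixed factor costs only a constant factor.

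**Theorem 5.1.** Fix $s\ge1$.

(a) *Left-sided instability.* For $\varepsilon\in(0,1)$ and $N\ge N_0(s,\varepsilon)$,
$$R^\sharp((1-\varepsilon)\bar\lambda;s,N)\ge N^\varepsilon .$$

(b) *Right-sided stability.* For $L\ge1$, $\lambda\in\{\bar\lambda,\lambda^*\}$ and $N\ge N_0(s)$,
$$R^\sharp(L\lambda;s,N)\le CL^2R^*(s,N).$$

Together with Proposition 4.2, this gives Theorem 2.2.

## 6. $(\mathrm{BP}^*_\sigma)$ parameter instability

### 6.1 A bound for individual signals

Some assumption on the signal is needed, because a very large $\sigma$ recovers $x_0=0$ almost perfectly. It is enough that the signal's energy be as large as the fluctuation of the noise's energy.

**Theorem 6.1.** Let $N\ge3$, $\eta>0$ and $x_0\in\Sigma_s^N$ with $\|x_0\|_2^2\ge\eta^2\sqrt N$. Then, for every $\sigma>0$,
$$\tilde R(\sigma;x_0,N,\eta)\ge\frac{\sqrt N-2s-22}{8\log N}.$$

### 6.2 Maximin and minimax results

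**Theorem 6.2 (Maximin suboptimality).** For all $s\ge1$, $\eta>0$, $N\ge2304$ and $q\in(0,\frac12)$,
$$\sup_{x_0\in\Sigma_s^N}\ \inf_{\sigma>0}\tilde R(\sigma;x_0,N,\eta)\ \ge\ \frac{\sqrt N}{16\log N}\ \ge\ \frac{1-2q}{12}\,N^q .$$

This is (1.1), for example with $q=\frac14$, $C=\frac1{24}$ and $N_0=2304$. Dividing by $R^*(s,N)$ gives Theorem 2.3. The minimax theorem of [4, §6.3] follows because $\inf\sup\ge\sup\inf$.

The next bound is not needed for these results. It shows that the power of $N$ in Theorem 6.2 is the right one.

**Proposition 6.3 (Sharpness).** Let $s\ge1$, $N\ge100$ and $\sigma^2=\eta^2(N+4\sqrt{N\log N})$. Then
$$\sup_{x_0\in\Sigma_s^N}\tilde R(\sigma;x_0,N,\eta)\le C\big(\sqrt{N\log N}+s\log N\big).$$

## 7. Proofs

### 7.1 Proofs of the $(\mathrm{LS}^*_\tau)$ results

Let $K$ be a closed convex set and $\mathcal C$ a closed convex cone, with $0\in K\subseteq\mathcal C$. The optimality condition for a projection gives
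$$\|\mathrm P_Kz\|_2^2\le\langle z,\mathrm P_Kz\rangle,\qquad \langle z,v\rangle\le\langle \mathrm P_{\mathcal C}z,v\rangle\quad(v\in\mathcal C). \tag{7.1}$$
Taking $v=\mathrm P_Kz$ shows that
$$\|\mathrm P_Kz\|_2\le\|\mathrm P_{\mathcal C}z\|_2. \tag{7.2}$$

*Proof of Theorem 4.1.* With $K=\tau B_1^N-x_0$, we have $\eta^{-1}(\hat x(\tau)-x_0)=\mathrm P_{K/\eta}z$. If $\tau<\|x_0\|_1$, this vector has norm at least $\operatorname{dist}(0,K)/\eta$, which tends to infinity.

Otherwise $K$ is a polytope containing $0$. As $\eta\downarrow0$, the sets $K/\eta$ increase, and their union is a closed convex cone $\mathcal C$. For each $z$, we have $\mathrm P_{K/\eta}z=\mathrm P_{\mathcal C}z$ as soon as $K/\eta$ contains $\mathrm P_{\mathcal C}z$. By (7.2) and dominated convergence,
$$\lim_{\eta\to0}\hat R(\tau;x_0,N,\eta)=\sup_{\eta>0}\hat R(\tau;x_0,N,\eta)=\mathbb E\|\mathrm P_{\mathcal C}z\|_2^2. \tag{7.3}$$
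If $\tau>\|x_0\|_1$, then $\mathcal C=\mathbb R^N$ and this value is $N$.

If $\tau=\|x_0\|_1$, expanding $\|x_0+\eta v\|_1$ for small $\eta$ gives
$$\mathcal C=\{v:\langle\operatorname{sgn}x_0,v\rangle+\|v_{T^c}\|_1\le0\}. \tag{7.4}$$
Up to a signed permutation, this cone depends only on $|T|$. It grows when a zero entry of $x_0$ is made nonzero. By (7.2), every vector with exactly $s$ nonzero entries therefore maximizes (7.3) over $\Sigma_s^N$. The maximum is $R^*(s,N)$, because $R^*(s,N)$ does not depend on $\eta$. ∎

*Proof of Proposition 4.2.* Let $\mathcal C$ be the cone (7.4) with $|T|=s$. Every $v\in\mathcal C$ satisfies
$$\|v\|_1\le2\|v_T\|_1\le2\sqrt s\,\|v\|_2. \tag{7.5}$$
So (7.1), with $K=\mathcal C$, gives $\|\mathrm P_{\mathcal C}z\|_2\le2\sqrt s\,\|z\|_\infty$. The upper bound follows from
$$\mathbb E\|z\|_\infty^2\le\int_0^\infty\min\{1,Ne^{-u/2}\}\,du=2\log N+2. \tag{7.6}$$

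For the lower bound, choose $s$ disjoint blocks of size $m=\lfloor(N-s)/s\rfloor$ in $T^c$. Let $v$ equal $-\operatorname{sgn}x_0$ on $T$, equal $\operatorname{sgn}z_i$ at the index maximizing $|z_i|$ in each block, and vanish elsewhere. Almost surely, $v\in\mathcal C$ and $\|v\|_2^2=2s$. By (7.1), Jensen's inequality and the standard estimate $\mathbb E\max_{i\le m}|z_i|\gtrsim\sqrt{\log m}$,
$$R^*(s,N)\ge\frac{(\mathbb E\langle z,v\rangle)^2}{2s}=\frac s2\Big(\mathbb E\max_{i\le m}|z_i|\Big)^2\ge c\,s\log m .$$
Finally, $m\ge\sqrt N$ for $N\ge N_0(s)$. ∎

### 7.2 Proof of the $(\mathrm{QP}^*_\lambda)$ results

*Proof of Theorem 5.1.* The risk equals $\sum_i\rho(x_{0,i}/\eta)$, where $\rho(\theta):=\mathbb E(S_\lambda(\theta+Z)-\theta)^2$. The error $S_\lambda(\theta+Z)-\theta$ is the point of $[Z-\lambda,Z+\lambda]$ nearest to $-\theta$. Hence $\rho'(\theta)=2\theta\,\mathbb P(|\theta+Z|<\lambda)$, and $\rho(\theta)$ increases to $1+\lambda^2$ as $|\theta|\to\infty$. It follows that
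$$R^\sharp(\lambda;s,N)=s(1+\lambda^2)+(N-s)g(\lambda),\qquad g(\lambda):=2\int_0^\infty u^2\phi(\lambda+u)\,du .$$
The function $g$ is decreasing, and
$$2\phi(\lambda+2)\le g(\lambda)\le e^{-\lambda^2/2}.$$
The lower bound comes from restricting the integral to $[1,2]$, and the upper bound from $\phi(\lambda+u)\le e^{-\lambda^2/2}\phi(u)$.

The lower bound gives $R^\sharp((1-\varepsilon)\bar\lambda;s,N)\ge N^{2\varepsilon-\varepsilon^2-o(1)}$. This proves (a), since $2\varepsilon-\varepsilon^2>\varepsilon$. The upper bound and Proposition 4.2 give
$$R^\sharp(\lambda^*;s,N)\le R^\sharp(\bar\lambda;s,N)\le s(1+2\log N)+1\le CR^*(s,N).$$
Since $g$ is decreasing, $R^\sharp(L\lambda;s,N)\le L^2R^\sharp(\lambda;s,N)$ for $L\ge1$. This proves (b). ∎

### 7.3 Proof of $(\mathrm{BP}^*_\sigma)$ maximin suboptimality

*Proof of Theorem 6.1.* Dividing $x_0$ and $\sigma$ by $\eta$, we may take $\eta=1$. Let $h=\tilde x(\sigma)-x_0$ and $W=\sum_i(h_i^2+2|z_ih_i|)$, as in (1.2).

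*Lower bound on $\mathbb EW$.* Since $y-\tilde x=z-h$, expanding the square gives
$$W\ge\big|\|z\|_2^2-\|y-\tilde x\|_2^2\big|. \tag{7.7}$$
By Lemma 3.1, either $\|y-\tilde x\|_2=\sigma$ or $\tilde x=0$. In the second case, $W\ge\|x_0\|_2^2\ge\sqrt N$. So Lemma 3.2(c) gives
$$\mathbb EW\ge\mathbb E\min\big\{\big|\|z\|_2^2-\sigma^2\big|,\sqrt N\big\}\ge\tfrac12\sqrt N. \tag{7.8}$$

*Upper bound on $\mathbb EW$.* For $i\in T$, the inequality $2|z_ih_i|\le z_i^2+h_i^2$ gives
$$\mathbb E\big[h_i^2+2|z_ih_i|\big]\le2\,\mathbb Eh_i^2+1 .$$
For $i\notin T$, Lemma 3.1 gives $h_i=S_{t_i}(z_i)$, with $t_i$ independent of $z_i$. In particular, $z_ih_i\ge0$ and $|h_i|\le|z_i|$. Apply Lemma 3.2(a) conditionally on $(z_j)_{j\ne i}$, and then split according to whether $z_i^2\le4\log N$:
$$\mathbb E\big[h_i^2+2|z_ih_i|\big]=\mathbb E\big[z_i^2h_i^2\big]\le4\log N\cdot\mathbb Eh_i^2+\mathbb E\big[z_i^4\,\mathbf 1\{z_i^2>4\log N\}\big].$$
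The last term is at most $11/N$, by Lemma 3.2(b). Summing over all $i$ and using $2\le4\log N$, we obtain
$$\mathbb EW\le4\log N\cdot\mathbb E\|h\|_2^2+s+11. \tag{7.9}$$
Comparing (7.8) with (7.9) proves the theorem. ∎

*Proof of Theorem 6.2.* The vector $x_0=(\eta N,0,\dots,0)$ lies in $\Sigma_1^N\subseteq\Sigma_s^N$. Apply Theorem 6.1 to it with sparsity $1$. When $\sqrt N\ge48$, every $\sigma>0$ satisfies
$$\tilde R(\sigma;x_0,N,\eta)\ge\frac{\sqrt N-24}{8\log N}\ge\frac{\sqrt N}{16\log N}.$$
The second inequality of the theorem follows from $\log N\le N^\delta/(e\delta)$ with $\delta=\frac12-q$, since $e/32>1/12$. ∎

**Remark 7.1 (Overconstrained programs).** The theorem of [4, §6.2] restricts to $\sigma\le\eta\sqrt N$ but allows $s=0$. The same proof covers it. With $\eta=1$, feasibility and (7.7) give $W\ge(\|z\|_2^2-N)_+$. Since $\|z\|_2^2-N$ has mean zero, Lemma 3.2(c) yields
$$\mathbb EW\ge\tfrac12\,\mathbb E\big|\|z\|_2^2-N\big|\ge\tfrac14\sqrt N .$$
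Inequality (7.9) did not use the size of $x_0$. Hence every $x_0\in\Sigma_s^N$, including $x_0=0$, satisfies
$$\inf_{0<\sigma\le\eta\sqrt N}\tilde R(\sigma;x_0,N,\eta)\ge\frac{\sqrt N-4s-44}{16\log N}.$$

### 7.4 Proof of sharpness

*Proof of Proposition 6.3.* Take $\eta=1$ and $h=\tilde x(\sigma)-x_0$. If $\|z\|_2\le\sigma$, then $x_0$ is feasible. Thus $\|x_0+h\|_1\le\|x_0\|_1$, and $h$ satisfies (7.5). Expanding $\|z-h\|_2^2\le\sigma^2$ gives
$$\|h\|_2^2\le\sigma^2-\|z\|_2^2+4\sqrt s\,\|z\|_\infty\|h\|_2\le\sigma^2-\|z\|_2^2+8s\|z\|_\infty^2+\tfrac12\|h\|_2^2 .$$
We have $\mathbb E\big|\sigma^2-\|z\|_2^2\big|\le4\sqrt{N\log N}+\sqrt{2N}$. With (7.6), this shows that the event $\|z\|_2\le\sigma$ contributes at most $C(\sqrt{N\log N}+s\log N)$ to the risk.

If $\|z\|_2>\sigma$, then $\|h\|_2\le\|z\|_2+\sigma\le2\|z\|_2$. This event has probability at most $N^{-2}$, by the standard bound $\mathbb P(\|z\|_2^2>N+u)\le e^{-u^2/(8N)}$ for $0\le u\le N$. By Cauchy–Schwarz, it contributes at most $4\sqrt{N^2+2N}/N\le5$. ∎

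## 8. Conclusions

The program $(\mathrm{BP}^*_\sigma)$ fixes the length of the residual, so the estimation error has to absorb the fluctuation of $\|z\|_2^2$. The leave-one-out threshold reduces the cost of doing so to a one-dimensional Gaussian integral. This proves the maximin theorem of Berk, Plan and Yilmaz with explicit constants. It also shows that, for fixed $s\ge1$, the maximin and minimax risks of the program are both $N^{1/2+o(1)}$.

We have not determined the exact logarithmic factor. Lemma 3.1 also relies on the measurement matrix being the identity, and it would be useful to find a substitute in the compressed sensing setting of [5].
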